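# Degree Monotonicity and Thresholds for All Regular Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability thresholds of random regular constraint satisfaction problems (CSPs) have been found one problem at a time. A general theory meets an obstacle at its first step. A random instance of degree $d$ need not contain a spanning instance of degree $d-1$, so it is not clear that raising the degree makes a problem harder. We prove that it does, for every finite CSP and in particular for all occupation problems. On $m$ constraints, lowering the degree increases the least number of violated constraints by at most $o(m)$. Subject to the necessary divisibility condition, it decreases the probability of satisfiability by at most a factor $e^{o(m)}$. Hence every CSP has a threshold degree on the exponential scale, at least along a subsequence of sizes. The monotonicity extends to irregular degree sequences.

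The proof rests on a comparison inequality of independent interest. A strong data processing inequality for a single sample implies an inequality between quenched free energies on an arbitrary state space, and the Kullback–Leibler contraction coefficient is the optimal constant.

## 1 Introduction

The theory of random CSPs is organized around one picture: instances are satisfiable up to a critical density and far from satisfiable beyond it. Statistical physics predicts the critical density for many models, and several predictions are now theorems. Much less is known about why the picture should hold for a whole class of models at once.

**Random CSPs.** In Erdős–Rényi type models the constraints are sampled independently. A denser instance contains a sparser one, so satisfiability is monotone in the density. This is the starting point of Friedgut's theorem [12] and of the recent proofs of the satisfiability conjecture [5, 21].

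In regular models every variable occurs in exactly $d$ constraints of arity $k$, and this starting point is missing. To pass from degree $d$ to $d-1$ by deleting constraints, we need a set of constraints that meets each variable exactly once. Such a perfect matching appears only when $d$ is of order $e^{k-1}$ [8]. This can be far above the degrees of interest. For example, Panagiotou and Pasch [22] determined the threshold of the regular $2$-in-$k$ occupation problem, and it lies below $k$. They also point out the lack of results on entire classes of regular CSPs. We give such a result, with no assumption on the constraints.

### 1.1 Regular Constraint Satisfaction Problems

Fix an alphabet $[q]$ and an arity $k$. A *constraint list* is a sequence $S_1,\dots,S_m$ of non-empty subsets of $[q]^k$. Each constraint has $k$ *half-edges*, and we identify the set of all $L=km$ half-edges with $[L]$. A vector $x\in[q]^L$ *violates* the $a$-th constraint if its restriction to the half-edges of that constraint is not in $S_a$.

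A *degree sequence* $\mathbf d=(d_1,\dots,d_n)$ consists of positive integers with sum $L$. In the configuration model we partition $[L]$ uniformly at random into blocks of sizes $d_1,\dots,d_n$. The blocks are the *variables*, and an *assignment* is a vector $x\in[q]^L$ that is constant on each block. Let $U(\mathbf d)$ be the least number of constraints violated by an assignment. The instance is satisfiable if $U(\mathbf d)=0$.

The *$d$-regular* instance has $\lfloor L/d\rfloor$ variables of degree $d$. The fewer than $d$ remaining half-edges, if any, are variables of degree one. We write $U_d$ for its optimum. The degree $d$ is *admissible* if some $x\in[q]^L$ violates no constraint and takes each value a multiple of $d$ times. If $d$ divides $L$, this is equivalent to $\mathbb P[U_d=0]>0$.

### 1.2 Examples and Related Problems

The *occupation problem* given by $\emptyset\ne A\subseteq\{0,\dots,k\}$ has Boolean variables and requires the number of ones in each constraint to lie in $A$. For $A=\{r\}$ we obtain the $r$-in-$k$ problem, where $d$ is admissible if and only if it divides $km$ and $rm$. The choice $A=\{1,\dots,k-1\}$ gives hypergraph $2$-colouring.

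If constraints are read as vertices and variables as edges, a solution is a spanning subhypergraph of a $k$-regular $d$-uniform hypergraph with all degrees in $A$. Since the sets $S_a$ may differ, our setting also contains $k$-SAT and NAE-SAT with arbitrary signs.

### 1.3 Main Results

**Theorem 1.1 (Monotonicity in the Degree).** *Fix $q$, $k$ and $1\le d'<d$. The following hold as $m\to\infty$, uniformly over all constraint lists.*

a) $\mathbb E[U_{d'}]\le \mathbb E[U_d]+o(m)$.

b) *If $d'$ is admissible, then $\mathbb P[U_d=0]\le e^{o(m)}\,\mathbb P[U_{d'}=0]$.*

Now fix one constraint list for each $m$ in an infinite set of sizes, for example $m$ copies of the same occupation constraint. Define $d^-\le d^+$ in $\mathbb Z_{\ge1}\cup\{\infty\}$ by
$$d^-=\sup\{d:\ \mathbb E[U_d]/m\to0\},\qquad d^+=\sup\{d:\ \liminf \mathbb E[U_d]/m=0\}.$$

**Theorem 1.2 (Threshold).**

a) *For every $d\le d^-$ we have $U_d/m\to0$ in probability. Moreover, $\mathbb P[U_d=0]=e^{-o(m)}$ along the sizes for which $d$ is admissible.*

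b) *For every $d>d^+$ there is $c>0$ such that $\mathbb P[U_d\le cm]\le e^{-cm}$ for all large $m$.*

c) *We have $d^-=d^+$ if $\mathbb E[U_d]/m$ converges for every $d$, and always after passing to a suitable subsequence of the sizes.*

In this generality $e^{-o(m)}$ cannot be replaced by $1-o(1)$. For instance, a random $2$-regular graph can be $2$-coloured with $o(m)$ violations, but it is bipartite with probability tending to zero. The convergence in c) is known under a convexity condition, which covers regular $k$-SAT with random signs [7].

Both theorems come from a result on general degree sequences. Let $D$ be the degree of the variable that contains a uniformly random half-edge. Consider degree sequences $\mathbf d=\mathbf d_m$ and $\mathbf d'=\mathbf d'_m$ with sum $L$ and corresponding degrees $D_m$, $D'_m$. We say that $\mathbf d$ *dominates* $\mathbf d'$ if $(D_m)$ is tight and there are couplings with $\mathbb P[D'_m\le D_m]\to1$. This holds if $D_m$ and $D'_m$ converge in law to stochastically ordered limits.

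A function has *differences at most $\gamma$* if changing one coordinate changes its value by at most $\gamma$. For $w:[q]^L\to\mathbb R$ let $Z_w(\mathbf d)=\sum_x e^{w(x)}$, where the sum is over all assignments. For a positive random variable $Z$ put
$$\|Z\|_s=\mathbb E[Z^s]^{1/s}\quad(0<s\le1),\qquad \|Z\|_0=\exp(\mathbb E[\ln Z]).$$

**Theorem 1.3 (Comparison of Degree Sequences).** *Let $\mathbf d$ dominate $\mathbf d'$.*

a) *Fix $\gamma>0$. Uniformly over all $s\in[0,1]$ and all $w$ with differences at most $\gamma$,*
$$\ln\|Z_w(\mathbf d)\|_s\le\ln\|Z_w(\mathbf d')\|_s+o(m).$$

b) *Uniformly over all constraint lists, $\mathbb E[U(\mathbf d')]\le\mathbb E[U(\mathbf d)]+o(m)$.*

The case $s=0$ says that the quenched free energy per constraint of every finite spin system with bounded interactions is asymptotically non-increasing in the degree.

Theorem 1.3 also applies to the truncated Poisson ensembles of Zdeborová and Mézard [30], since $D$ increases stochastically with the Poisson parameter. Further, it carries results on regular instances over to irregular ones. For example, let $k\ge4$, let $d^*(k)$ be the $2$-in-$k$ threshold of [22], and let $m$ run through the multiples of $\lfloor d^*(k)\rfloor$. Then $U(\mathbf d)=o(m)$ in probability for the $2$-in-$k$ problem on *any* degree sequences with maximum degree at most $d^*(k)$.

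Our main tool does not refer to graphs. Let $P$ be a fully supported distribution on a finite set $\mathcal X$, let $K$ be a Markov kernel from $\mathcal X$ to a finite set $\mathcal Y$, and let $Q=PK$. Suppose that $\eta\in(0,1]$ satisfies the *strong data processing inequality*
$$D_{\rm KL}(P'K\,\|\,Q)\le\eta\,D_{\rm KL}(P'\,\|\,P)\qquad\text{for all distributions }P'\text{ on }\mathcal X.\tag{1}$$
The infimum of these $\eta$ is the *contraction coefficient* of $(P,K)$. We write $Kh(\alpha,x)=\sum_yK(x,y)h(\alpha,y)$.

**Theorem 1.4 (Quenched Hypercontractivity).** *Assume (1). Let $\Omega$ be a finite set with weights $\nu:\Omega\to(0,\infty)$. Let $g:\Omega\times\mathcal X\to[-B,B]$ and $h:\Omega\times\mathcal Y\to[-B,B]$ satisfy $\eta g\le Kh$. Let $X_i\sim P$ and $Y_i\sim Q$ be independent, let $N\ge3$, and put $M=\lfloor N/\eta\rfloor$. Then for all $s\in[0,1]$,*
$$\ln\Big\|\sum_{\alpha\in\Omega}\nu(\alpha)e^{\sum_{i\le N}g(\alpha,X_i)}\Big\|_s\le\ln\Big\|\sum_{\alpha\in\Omega}\nu(\alpha)e^{\sum_{i\le M}h(\alpha,Y_i)}\Big\|_s+CN\Big(\frac{\ln\ln N}{\ln N}\Big)^{1/4},$$
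*where $C$ depends only on $B$ and $\eta$.*

For $s=1$ this is the classical dual form of (1), a limiting case of hypercontractivity [2]. The content of the theorem is that the inequality survives when the expectation is moved outside the logarithm, however the states $\alpha$ are correlated. Section 5.3 shows that the contraction coefficient is the optimal value of $\eta$.

Taking $s=0$, $\nu=1$, $g=\beta Kf$ and $h=\beta\eta f$ with $\beta$ large gives a comparison of empirical processes. If $|f|\le1$ and $\ln|\Omega|=O(N)$, then
$$\mathbb E\Big[\max_\alpha\frac1N\sum_{i\le N}Kf(\alpha,X_i)\Big]\le\mathbb E\Big[\max_\alpha\frac1M\sum_{i\le M}f(\alpha,Y_i)\Big]+o(1).$$

### 1.4 Related Work

Thresholds of specific regular CSPs were located for exact cover [8, 20], for $2$-in-$k$ [22], and for NAE-SAT with large $k$ [9]. For regular *graphs*, monotonicity in the degree follows from contiguity with unions of perfect matchings [15, 18]; see [14] for growing degrees. That route needs the matchings that hypergraphs of small degree lack. We are not aware of an earlier monotonicity result for general regular CSPs.

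Comparisons of diluted free energies usually rely on the interpolation method [11, 4, 27, 7], which needs convexity of the constraints. The Mézard–Parisi formula [23] and the recent results on thresholds [5, 21, 24, 29] concern independently sampled constraints. Sellke [28] proved a general subadditivity inequality for free energies under a symmetry assumption. In [22] a contraction coefficient governs the second moment. Here it governs the quenched free energy directly.

We use several known ideas.

- Choosing a scale at which conditional information is nearly constant is the idea behind the pinning lemma [19, 26, 6].
- Replacing a random instance by a planted one that is hard to distinguish from it is quiet planting [1, 31].
- Data processing inequalities were used to compare planted models in [25].
- Keeping a reservoir of unmatched half-edges during an interpolation is as in [4, 27].

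The new step is to replant one batch of samples at a time, which makes comparisons of planted models applicable to unplanted ones.

### 1.5 Open Problems

We do not locate the threshold, and we do not prove that $d^-=d^+$ for a fixed constraint without passing to a subsequence. We also do not obtain exact solutions with probability tending to one. For occupation problems we expect this to hold whenever $3\le d<d^-$ and $d$ is admissible. The analogous step for Erdős–Rényi $k$-SAT is explained in [24].

**Outline of the Proofs.** Section 2 describes the strategy and Section 3 collects standard facts. Section 4 treats planted samples, and Section 5 proves Theorem 1.4. We derive Theorem 1.3 in Section 6 and Theorems 1.1 and 1.2 in Section 7.

## 2 Proof Techniques

We prove Theorem 1.4 by repeatedly exchanging a batch of $j$ samples from $P$ for $\lfloor j/\eta\rfloor$ samples from $Q$. Throughout Sections 2.1 and 2.2 we assume (1). By discarding points of $\mathcal Y$, we may assume that $Q$ is fully supported.

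### 2.1 Planted Samples

Let $\mu$ be a distribution on $\Omega$, and let $(P_\alpha)_{\alpha\in\Omega}$ be distributions on $\mathcal X$. In the *planted model* we draw $\alpha\sim\mu$. Given $\alpha$, we draw $a$ samples from $P_\alpha$ and $b$ samples from $P_\alpha K$, all independently. Let $\kappa(a,b)$ be the divergence of the joint law of these samples from $P^{\otimes a}\otimes Q^{\otimes b}$. It measures how visible the planting is.

**Lemma 2.1 (Planted Comparison).** *If $D_{\rm KL}(P_\alpha\|P)\le c$ for all $\alpha$, then for every $j\ge1$,*
$$\kappa(0,\lfloor j/\eta\rfloor)\le\kappa(j,0)+2c\sqrt j.$$

The samples we meet are not independent given $\alpha$. The next lemma bounds the price of making them so.

**Lemma 2.2 (Replanting).** *Let $\alpha\sim\mu$, and let $X=(X_1,\dots,X_j)$ be such that each $X_i$ has law $P_\alpha$ given $\alpha$. Suppose that each function $\ln(P_\alpha/P)$ is finite and has oscillation at most $c$. Put $T=\mathbb E[D_{\rm KL}(\mathcal L(X\mid\alpha)\,\|\,P_\alpha^{\otimes j})]$. Then*
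$$\kappa(j,0)\le D_{\rm KL}(\mathcal L(X)\,\|\,P^{\otimes j})+c\sqrt{jT/2}.$$

### 2.2 The Exchange Argument

In the setting of Theorem 1.4 let
$$F_s(a,b)=\ln\Big\|\sum_\alpha\nu(\alpha)\exp\Big(\sum_{i\le a}g(\alpha,X_i)+\sum_{i\le b}h(\alpha,Y_i)\Big)\Big\|_s .$$
Draw $\alpha$ from the Gibbs distribution. A single sample carries a bounded amount of information about $\alpha$. Hence there is a batch size at which the samples in the batch are nearly independent, given $\alpha$ and the samples outside it. We replace this batch by a planted one and apply the two lemmas.

**Proposition 2.3 (Batch Exchange).** *Let $s\in(0,1]$, and let $R\ge2$, $a\ge R^{R+1}$ and $b\ge0$ be integers. There is an integer $j$ with $R^2\le j\le R^{R+1}$ such that*
$$F_s(a,b)\le F_s(a-j,\,b+\lfloor j/\eta\rfloor)+\frac{C_1\,j}{s\sqrt R},\qquad\text{where }C_1=9B+8B^{3/2}.$$

### 2.3 The Configuration Model

To apply Theorem 1.4 we regard the *variables* as the samples and $[q]^L$ as the state space. The constraints are absorbed into the weights $\nu$, which is why they may be arbitrary.

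For a tuple $\tau$ of half-edges, let $c(x,\tau)$ be the length of $\tau$ if $x$ is not constant on $\tau$, and $0$ otherwise. For a family $\Pi$ of tuples put
$$Z^\beta(\Pi)=\sum_{x\in[q]^L}\exp\Big(w(x)-\beta\sum_{\tau\in\Pi}c(x,\tau)\Big).$$

**Lemma 2.4 (Soft Variables).** *Let $w$ have differences at most $\gamma$, let $\beta\ge\gamma$, and let $\Pi$ be a partition of $[L]$. If $Z_w$ is the sum of $e^{w(x)}$ over the assignments of $\Pi$, then*
$$Z_w\le Z^\beta(\Pi)\le(1+qe^{\gamma-\beta})^LZ_w.$$

The kernel $K$ will pick a random sub-tuple of length $d'$ from a tuple of length $d$. By Han's inequality it satisfies (1) with $\eta=d'/d$. Thus $N$ variables of degree $d$ can be exchanged for $Nd/d'$ variables of degree $d'$, which use exactly the same number of half-edges.

### 2.4 Exact Solutions

The last ingredient turns approximate solutions into exact ones at a small exponential cost.

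**Lemma 2.5 (Repair).** *Let $d$ be admissible and $n=L/d$. Then $\mathbb P[U_d=0]\ge q^{-L}$. Further, if $u\ge0$ is an integer and $r=k(u+d^q)\le n$, then*
$$\mathbb P[U_d=0]\ge\binom nr^{-1}q^{-dr}\,\mathbb P[U_d\le u].$$

## 3 Preliminaries and Notation

### 3.1 Notation

We write $\mathcal L(\cdot)$ for the law of a random variable, $H$ for the entropy, and $\mathrm{Po}(\lambda)$ for a Poisson variable with mean $\lambda$. Logarithms are natural. We use the convexity and the chain rule of $D_{\rm KL}$ freely, as well as the Gibbs variational principle
$$\ln\mathbb E_\lambda[e^{\varphi}]=\max_{\lambda'}\big(\mathbb E_{\lambda'}[\varphi]-D_{\rm KL}(\lambda'\|\lambda)\big).\tag{2}$$
If $\|Z\|_s\le c\|Z'\|_s$ holds conditionally on every value of some random variable, then it also holds unconditionally.

### 3.2 Basic Observations

**Lemma 3.1.** *Let $\lambda$ be a fully supported distribution on a finite set, let $Z(\xi)=\sum_{\alpha\in\Omega}e^{\Phi(\alpha,\xi)}$, and let $s\in(0,1]$. With the norm taken under $\lambda$,*
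$$\ln\|Z\|_s=\max\Big(\mathbb E[\Phi(\alpha,\xi)]+H(\alpha\mid\xi)-\frac1sD_{\rm KL}(\mathcal L(\xi)\|\lambda)\Big).\tag{3}$$
*The maximum is over all joint laws of $(\alpha,\xi)$. It is attained by the law proportional to $\lambda(\xi)Z(\xi)^{s-1}e^{\Phi(\alpha,\xi)}$.*

*Proof.* Apply (2) first to the law of $\alpha$ given $\xi$, and then to the law of $\xi$ with $\varphi=s\ln Z$. ∎

**Lemma 3.2.** *Let $\lambda$ be a product distribution with $j$ coordinates, and let $\varphi$ have differences at most $c$. For all real $t$ and all distributions $\lambda'$,*
$$\ln\mathbb E_\lambda[e^{t\varphi}]\le t\,\mathbb E_\lambda[\varphi]+\frac{t^2c^2j}{8},\qquad \mathbb E_{\lambda'}[\varphi]-\mathbb E_\lambda[\varphi]\le c\sqrt{jD_{\rm KL}(\lambda'\|\lambda)/2}.$$
*The same bound holds for $\mathbb E_\lambda[\varphi]-\mathbb E_{\lambda'}[\varphi]$.*

*Proof.* The first inequality is the bounded differences estimate [17]. The others, which go back to Marton [16], follow by applying (2) to $\pm t\varphi$ and optimizing over $t>0$. ∎

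**Lemma 3.3.** *Let $1\le d'\le d$, and let $P$ be uniform on $\mathcal E^d$ for a finite set $\mathcal E$. Let $K$ retain a uniformly random set of $d'$ coordinates. Then $PK$ is uniform on $\mathcal E^{d'}$, and (1) holds with $\eta=d'/d$.*

*Proof.* By Han's inequality [13], the $d'$-dimensional marginals of $P'$ have average entropy at least $\frac{d'}dH(P')$. So their average divergence from the uniform law is at most $\frac{d'}dD_{\rm KL}(P'\|P)$. The law $P'K$ is the average of these marginals, and convexity finishes the proof. ∎

The dual form of Han's inequality is a case of Finner's inequality [10].

**Lemma 3.4.** *Consider two laws for a random variable $Z$, both supported on $[z,\rho z]$ with $z>0$, at total variation distance at most $\delta$. The two values of $\ln\|Z\|_s$ differ by at most $\delta\rho$, for every $s\in[0,1]$.*

*Proof.* Assume $z=1$. For $s>0$ the two values of $\mathbb E[Z^s]$ are at least one and differ by at most $\delta(\rho^s-1)\le\delta s\rho$. For $s=0$ the difference is at most $\delta\ln\rho$. ∎

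Finally, exchanging two half-edges changes $U(\mathbf d)$ by at most $2$. The Azuma–Hoeffding inequality for random permutations [17] therefore gives
$$\mathbb P\big[\,|U(\mathbf d)-\mathbb E[U(\mathbf d)]|\ge t\,\big]\le2\exp(-t^2/(8L)).\tag{4}$$

## 4 Planted Samples

### 4.1 Proof of Lemma 2.1

Let $V$ denote the first $a+b$ planted samples, and put $P_V=\mathbb E[P_\alpha\mid V]$. Given $V$, a further sample of the first kind has law $P_V$, and a further sample of the second kind has law $P_VK$. By the chain rule,
$$\Delta_1(a,b):=\kappa(a+1,b)-\kappa(a,b)=\mathbb E[D_{\rm KL}(P_V\|P)],$$
$$\Delta_2(a,b):=\kappa(a,b+1)-\kappa(a,b)=\mathbb E[D_{\rm KL}(P_VK\|Q)].$$
Convexity gives $0\le\Delta_1\le c$, and (1) gives $0\le\Delta_2\le\eta\Delta_1$.

For $t\in[0,1]$ let $a_t=\mathrm{Po}((1-t)j)$ and $b_t=\mathrm{Po}(tj/\eta)$ be independent. Differentiating the Poisson weights yields
$$\frac{d}{dt}\mathbb E[\kappa(a_t,b_t)]=-j\,\mathbb E[\Delta_1(a_t,b_t)]+\frac j\eta\,\mathbb E[\Delta_2(a_t,b_t)]\le0 .$$
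Hence $\mathbb E[\kappa(0,b_1)]\le\mathbb E[\kappa(a_0,0)]$. The bounds on the increments give
$$\mathbb E[\kappa(a_0,0)]\le\kappa(j,0)+c\,\mathbb E|a_0-j|\le\kappa(j,0)+c\sqrt j,$$
$$\kappa(0,\lfloor j/\eta\rfloor)\le\mathbb E[\kappa(0,b_1)]+\eta c\,\mathbb E|b_1-j/\eta|\le\mathbb E[\kappa(0,b_1)]+c\sqrt j .$$
Combining the three inequalities proves the lemma. ∎

### 4.2 Proof of Lemma 2.2

The density of $j$ planted samples with respect to $P^{\otimes j}$ is
$$\Lambda(x)=\sum_\alpha\mu(\alpha)\prod_{i\le j}\frac{P_\alpha(x_i)}{P(x_i)}.$$
Changing one coordinate changes each summand by a factor of at most $e^c$. So $\ln\Lambda$ has differences at most $c$.

For each $\alpha$ we apply Lemma 3.2 with $\lambda=P_\alpha^{\otimes j}$ and $\lambda'=\mathcal L(X\mid\alpha)$. Averaging over $\alpha$ and using Jensen's inequality gives
$$\kappa(j,0)=\sum_\alpha\mu(\alpha)\,\mathbb E_{P_\alpha^{\otimes j}}[\ln\Lambda]\le\mathbb E[\ln\Lambda(X)]+c\sqrt{jT/2}.$$
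Since $\Lambda$ has mean one under $P^{\otimes j}$, (2) shows that $\mathbb E[\ln\Lambda(X)]\le D_{\rm KL}(\mathcal L(X)\|P^{\otimes j})$. ∎

## 5 The Exchange Argument

### 5.1 Proof of Proposition 2.3

Let $(\alpha,X_1,\dots,X_a,Y_1,\dots,Y_b)$ have the law that attains the maximum in (3) for $F_s(a,b)$. Here the reference law is $\lambda=P^{\otimes a}\otimes Q^{\otimes b}$, and $\Phi$ is $\ln\nu(\alpha)$ plus the sum of the terms $g(\alpha,X_i)$ and $h(\alpha,Y_i)$. This law is invariant under permutations of $X_1,\dots,X_a$.

**Step 1: the information in one sample.** When $X_1$ is changed, $Z^{s-1}e^{\Phi}$ changes by a factor of at most $e^{2B(1-s)}e^{2B}\le e^{4B}$. For $1\le l\le a$ let
$$W_l=(X_{l+1},\dots,X_a,Y_1,\dots,Y_b),\qquad \iota_l=\mathbb E\big[D_{\rm KL}(\mathcal L(X_1\mid\alpha,W_l)\,\|\,P)\big].$$
Summing out $X_2,\dots,X_l$ preserves the bound on the factor. So the logarithm of the density of $\mathcal L(X_1\mid\alpha,W_l)$ with respect to $P$ has oscillation at most $4B$. The density has mean one, so this divergence is always at most $4B$. Since $W_{l+1}$ is a function of $W_l$, convexity gives
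$$4B\ge\iota_1\ge\iota_2\ge\dots\ge\iota_a\ge0 .$$

**Step 2: the choice of the batch.** By the pigeonhole principle there is $j\in\{R^2,R^3,\dots,R^{R+1}\}$ with $\iota_{j/R}-\iota_j\le4B/R$. Put
$$W=W_j,\qquad X=(X_1,\dots,X_j),\qquad P_{\alpha,W}=\mathcal L(X_1\mid\alpha,W).$$
Given $(\alpha,W)$, all coordinates of $X$ have law $P_{\alpha,W}$. We apply the chain rule in the order $X_j,\dots,X_1$, and use that $X_l$ and $X_1$ have the same law given $(\alpha,W_l)$. This gives
$$\mathbb E\big[D_{\rm KL}(\mathcal L(X\mid\alpha,W)\,\|\,P^{\otimes j})\big]=\sum_{l\le j}\iota_l\ \ge\ j\iota_j .\tag{5}$$
Subtracting the divergences of the $j$ marginals, we obtain
$$T:=\mathbb E\big[D_{\rm KL}(\mathcal L(X\mid\alpha,W)\,\|\,P_{\alpha,W}^{\otimes j})\big]=\sum_{l\le j}(\iota_l-\iota_j)\le\frac jR\cdot4B+j\cdot\frac{4B}R=\frac{8Bj}R.\tag{6}$$

**Step 3: the contribution of a batch.** Keep the joint law of $(\alpha,W)$ fixed. Let $\Xi$ be any further tuple of samples, defined jointly with $(\alpha,W)$. Let $\lambda_\Xi$ be its reference product law, and let $\Phi_\Xi$ be the sum of its $g$- or $h$-terms. Put
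$$J(\Xi)=\mathbb E\big[D_{\rm KL}(\mathcal L(\Xi\mid\alpha,W)\|\lambda_\Xi)\big],\qquad J_0(\Xi)=\mathbb E\big[D_{\rm KL}(\mathcal L(\Xi\mid W)\|\lambda_\Xi)\big].$$
The mutual information of $\alpha$ and $\Xi$ given $W$ is $J(\Xi)-J_0(\Xi)$. Hence
$$H(\alpha\mid W,\Xi)=H(\alpha\mid W)-J(\Xi)+J_0(\Xi).$$
Also, the divergence of $(W,\Xi)$ from its reference law is that of $W$ plus $J_0(\Xi)$. So the expression maximized in (3), evaluated at $(\alpha,(W,\Xi))$, equals
$$\Gamma+\mathbb E[\Phi_\Xi]-J(\Xi)-\Big(\frac1s-1\Big)J_0(\Xi),\tag{7}$$
where $\Gamma$ depends only on the law of $(\alpha,W)$. For $\Xi=X$ the value of (7) is $F_s(a,b)$.

**Step 4: the new batch.** Put $j'=\lfloor j/\eta\rfloor$. Given $(\alpha,W)$, let $Y'$ consist of $j'$ independent samples from $P_{\alpha,W}K$. By Lemma 3.1, the value of (7) for $\Xi=Y'$ is at most $F_s(a-j,b+j')$. We compare the three terms that depend on the batch.

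First, $\eta g\le Kh$ and $|Kh|\le B$ give
$$\mathbb E[\Phi_{Y'}]=j'\,\mathbb E[Kh(\alpha,X_1)]\ge j\,\mathbb E[g(\alpha,X_1)]-B=\mathbb E[\Phi_X]-B .$$
Second, (1) and (5) give
$$J(Y')=j'\,\mathbb E[D_{\rm KL}(P_{\alpha,W}K\|Q)]\le j'\eta\,\iota_j\le J(X).$$
Third, we condition on $W$ and apply Lemmas 2.1 and 2.2 with $\mu=\mathcal L(\alpha\mid W)$, $P_\alpha=P_{\alpha,W}$ and $c=4B$. We then average over $W$, using Jensen's inequality, (6) and $j\ge R^2$:
$$J_0(Y')\le J_0(X)+4B\sqrt{jT/2}+8B\sqrt j\le J_0(X)+\frac{(8B^{3/2}+8B)\,j}{\sqrt R}.$$
Since $0\le\frac1s-1\le\frac1s$ and $B\le Bj/(s\sqrt R)$, the three estimates prove the proposition. ∎

### 5.2 Proof of Theorem 1.4

Adding or removing one sample changes $F_s$ by at most $B$. So we may assume that $N$ is large. Let $R$ be the largest integer with $R^{R+1}\le\sqrt N$. Then $R\sim\ln N/(2\ln\ln N)$. Put $s_0=R^{-1/4}$.

First let $s\ge s_0$. Starting from $(a,b)=(N,0)$, we apply Proposition 2.3 until $a<R^{R+1}$. The batch sizes sum to at most $N$, and there are at most $N/R^2$ steps. The final pair therefore satisfies $a\le\sqrt N$ and $0\le M-b\le\sqrt N/\eta+N/R^2$. Hence
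$$F_s(N,0)\le F_s(0,M)+C_1NR^{-1/4}+B\Big(\sqrt N+\frac{\sqrt N}\eta+\frac N{R^2}\Big)\le F_s(0,M)+C_2NR^{-1/4},\tag{8}$$
where $C_2$ depends only on $B$ and $\eta$.

Now let $s<s_0$. The function $F_s$ is non-decreasing in $s$. The logarithm of the partition function has differences at most $2B$ in the samples, so Lemma 3.2 gives $F_{s_0}(0,M)\le F_0(0,M)+s_0B^2M/2$. Together with (8) for $s_0$ this yields
$$F_s(N,0)\le F_{s_0}(N,0)\le F_s(0,M)+\Big(C_2+\frac{B^2}{2\eta}\Big)NR^{-1/4}.$$
This completes the proof. ∎

### 5.3 Optimality of the Contraction Coefficient

Suppose that (1) fails for some $P'$. By continuity we may assume that $P'$ is fully supported. Put $h=\ln(P'K/Q)$ and $g=Kh/\eta$. Then $\mathbb E_Q[e^h]=1$, while (2) gives
$$c:=\ln\mathbb E_P[e^g]\ge\frac1\eta D_{\rm KL}(P'K\|Q)-D_{\rm KL}(P'\|P)>0 .$$
For $s=1$ and a single state of weight one, the two logarithms in Theorem 1.4 are $cN$ and $0$. So the conclusion fails by a linear amount.

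It also fails for $s=0$ if we pass to the tensor power $(P^{\otimes t},K^{\otimes t})$, which has the same contraction coefficient [3]. Take $\Omega=[t]$ and $\nu=1/t$, and let the state $\alpha$ apply $g$ and $h$ to the $\alpha$-th coordinate of a sample. As $t\to\infty$ with $N$ fixed, the law of large numbers shows that the two partition functions converge to $e^{cN}$ and $1$. Their logarithms are bounded, so the expectations converge to $cN$ and $0$.

## 6 Degree Sequences

### 6.1 Proof of Lemma 2.4

The lower bound is clear. For $x\in[q]^L$, let $\bar x$ be the assignment that copies to each block the value of $x$ at the first element of that block. The Hamming distance of $x$ and $\bar x$ is at most $\sum_\tau c(x,\tau)$. Hence
$$w(x)-\beta\sum_\tau c(x,\tau)\le w(\bar x)-(\beta-\gamma)\,\mathrm{dist}(x,\bar x).$$
For fixed $\bar x$, the sum of $e^{-(\beta-\gamma)\mathrm{dist}(x,\bar x)}$ over all $x$ is at most $(1+qe^{\gamma-\beta})^L$. ∎

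### 6.2 Proof of Theorem 1.3

Fix $\varepsilon\in(0,1/2)$. We choose the following constants in order, independently of $w$ and $s$.

1. Take $\beta\ge\max(\gamma,1)$ with $qe^{\gamma-\beta}\le\varepsilon$, and put $\delta=\varepsilon/\beta$.
2. Take $\Delta$ such that the couplings satisfy $\mathbb P[D'_m\le D_m\le\Delta]\ge1-\delta$ for all large $m$.
3. Take a multiple $\ell$ of $\Delta!$ so large that the error term in Theorem 1.4 is at most $\varepsilon\ell$ whenever $B=\beta\Delta$, $\eta=d'/d$ and $N=\ell/d$ with $1\le d'\le d\le\Delta$.

**The interpolation.** Order the half-edges uniformly at random. For all $1\le d'\le d\le\Delta$, cut off
$$\big\lfloor(1-\delta)L\,\mathbb P[D_m=d,\,D'_m=d']/\ell\big\rfloor$$
segments of length $\ell$, which we call *batches of type $(d,d')$*. Let $t^*$ be the total number of batches. At least $\delta L$ and at most $2\delta L+\Delta^2\ell$ half-edges lie in no batch.

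For $0\le t\le t^*$ we define a family $\Pi_t$ of tuples. A batch of type $(d,d')$ is split into tuples of length $d'$ if it is among the first $t$ batches, and into tuples of length $d$ otherwise.

The sequence $\mathbf d$ has $L\,\mathbb P[D_m=d]/d$ variables of degree $d$, and $\Pi_0$ has at most this many tuples of length $d$. So we can split the remaining half-edges, in their random order, to complete $\Pi_0$ to a uniformly random partition with degree sequence $\mathbf d$. In the same way $\Pi_{t^*}$ extends to a uniformly random partition with degree sequence $\mathbf d'$.

Adding tuples can only decrease $Z^\beta$, and it costs at most a factor $e^\beta$ per half-edge. With Lemma 2.4 we obtain
$$\ln\|Z_w(\mathbf d)\|_s\le\ln\|Z^\beta(\Pi_0)\|_s,\qquad\ln\|Z^\beta(\Pi_{t^*})\|_s\le\ln\|Z_w(\mathbf d')\|_s+3\varepsilon L+\beta\Delta^2\ell .\tag{9}$$

**One step.** Let the $t$-th batch have type $(d,d')$, and condition on all other batches. Let $\mathcal E$ be the set of half-edges that they do not use, so $|\mathcal E|\ge\delta L$. The $t$-th batch is a uniformly random sequence of $\ell$ distinct elements of $\mathcal E$. Its law is within total variation distance $\ell^2/(\delta L)$ of the law of $\ell$ independent uniform elements.

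All possible values of $Z^\beta$, including those for sequences with repetitions, are within a factor $e^{\beta\ell}$ of each other. By Lemma 3.4, we may pass to independent elements in both $\Pi_{t-1}$ and $\Pi_t$ at a total cost of $2\ell^2e^{\beta\ell}/(\delta L)$.

We now apply Theorem 1.4 with the following data.

- The state space is $\Omega=[q]^L$, and $\nu(x)$ is $e^{w(x)}$ times the penalties from the other batches.
- The law $P$ is uniform on $\mathcal E^d$, and $K$ is the kernel of Lemma 3.3. Thus $\eta=d'/d$, and $N=\ell/d$ gives $M=\ell/d'$.
- The energies are $g(x,\tau)=-\beta c(x,\tau)$ on $\mathcal E^d$ and $h(x,\tau')=-\beta c(x,\tau')$ on $\mathcal E^{d'}$.

If $x$ is constant on $\tau$, then it is constant on every sub-tuple, so $\eta g=Kh=0$. Otherwise $\eta g=-\beta d'\le Kh$. The theorem therefore applies, and after removing the conditioning we get
$$\ln\|Z^\beta(\Pi_{t-1})\|_s\le\ln\|Z^\beta(\Pi_t)\|_s+\varepsilon\ell+\frac{2\ell^2e^{\beta\ell}}{\delta L}.$$

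**Conclusion.** We sum this over the $t^*\le L/\ell$ batches and use (9). The result is
$$\ln\|Z_w(\mathbf d)\|_s\le\ln\|Z_w(\mathbf d')\|_s+4\varepsilon L+O(1).$$
As $\varepsilon$ is arbitrary, this proves a).

For b), let $w(x)$ be $-\gamma$ times the number of constraints violated by $x$. Each half-edge belongs to one constraint, so $w$ has differences at most $\gamma$. For any degree sequence,
$$e^{-\gamma U}\le Z_w\le q^Le^{-\gamma U}.\tag{10}$$
Part a) with $s=0$ now gives $\mathbb E[U(\mathbf d')]\le\mathbb E[U(\mathbf d)]+(L\ln q)/\gamma+o(m)$. Since $\gamma$ is arbitrary, b) follows. ∎

## 7 Satisfiability

### 7.1 Proof of Lemma 2.5

Consider $dr$ half-edges carrying values such that each value $i\in[q]$ occurs $dr_i$ times, for integers $r_i$. Distribute them uniformly at random to $r$ variables of degree $d$. The probability that every variable receives a single value is at least
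$$\frac{\prod_i(dr_i)!}{(dr)!}\ge q^{-dr}.\tag{11}$$
Let $x^\circ$ witness that $d$ is admissible. Applying (11) to $x^\circ$ with $r=n$ proves the first claim.

Now suppose that $U_d\le u$. Take an optimal assignment, and overwrite it by $x^\circ$ on the half-edges of the violated constraints. The resulting vector $x^1$ violates no constraint.

Next we correct the number of times each value occurs. For each constraint $a$, let $v_a\in(\mathbb Z/d\mathbb Z)^q$ be the vector of value counts of $x^\circ$ on $a$ minus that of $x^1$ on $a$. Choose a minimal set $\mathcal A$ of constraints with
$$\sum_{a\in\mathcal A}v_a=\sum_{a\le m}v_a .$$
No non-empty subset of $\mathcal A$ has sum zero. So its partial sums, in any fixed order, are distinct, and $|\mathcal A|<d^q$.

Overwrite $x^1$ by $x^\circ$ on the constraints in $\mathcal A$, and call the result $x^2$. This vector violates no constraint and takes each value a multiple of $d$ times. It differs from the optimal assignment on at most $r$ half-edges. Hence there is a set $I$ of exactly $r$ variables such that $x^2$ is constant on every variable outside $I$. In particular, the value counts of $x^2$ on the half-edges of $I$ are multiples of $d$.

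Finally, choose a set of $r$ variables uniformly at random, and redistribute their half-edges uniformly among them. The new instance is again uniformly distributed. If the old instance has $U_d\le u$, then we choose $I$ with probability $\binom nr^{-1}$. By (11), $x^2$ then becomes a solution with probability at least $q^{-dr}$. ∎

With $u=\lfloor\delta m\rfloor$, Lemma 2.5 has the following consequence. For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $m$ for which $d$ is admissible,
$$\mathbb P[U_d\le\delta m]\le e^{\varepsilon m}\,\mathbb P[U_d=0].\tag{12}$$

### 7.2 Proof of Theorem 1.1

The $d$-regular degree sequence dominates the $d'$-regular one, so a) is a case of Theorem 1.3 b).

For b), fix $\lambda>0$ and $\gamma\ge\lambda$. Theorem 1.3 a) with $s=\lambda/\gamma$, together with (10), gives
$$\mathbb E[e^{-\lambda U_d}]\le q^{\lambda L/\gamma}e^{o(m)}\,\mathbb E[e^{-\lambda U_{d'}}].$$
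Since $\gamma$ is arbitrary, the factor $q^{\lambda L/\gamma}$ can be absorbed into $e^{o(m)}$.

Given $\varepsilon>0$, take $\delta$ from (12) for the degree $d'$, and choose $\lambda$ with $\lambda\delta\ge k\ln q$. By Lemma 2.5 we have $e^{-\lambda\delta m}\le q^{-L}\le\mathbb P[U_{d'}=0]$. Hence
$$\mathbb P[U_d=0]\le\mathbb E[e^{-\lambda U_d}]\le e^{o(m)}\big(\mathbb P[U_{d'}\le\delta m]+e^{-\lambda\delta m}\big)\le2e^{\varepsilon m+o(m)}\,\mathbb P[U_{d'}=0].$$
As $\varepsilon$ is arbitrary, this proves b). ∎

### 7.3 Proof of Theorem 1.2

Note that $U_1=0$, so $d^-$ and $d^+$ are well defined.

Let $d\le d^-$. Some degree $d''\ge d$ satisfies $\mathbb E[U_{d''}]=o(m)$, so Theorem 1.1 a) gives $\mathbb E[U_d]=o(m)$. By Markov's inequality, $\mathbb P[U_d\le\delta m]\to1$ for every $\delta>0$. Together with (12) this proves a).

For $d>d^+$ we have $\liminf\mathbb E[U_d]/m>0$, and b) follows from (4).

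If $\mathbb E[U_d]/m$ converges for every $d$, then the sets that define $d^-$ and $d^+$ coincide. Since $0\le U_d\le m$, a diagonal argument provides a subsequence of the sizes along which all these limits exist. This proves c). ∎
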